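\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand\R{{\mathbb{R}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\Td{{\mathbb{T}^d}}
\newcommand\TN{{\mathbb{T}^d_N}}
\newcommand\PP{{\mathbb{P}}}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\EE{{\mathbb{E}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\PV{{\rm P.V.}}
\newcommand\rr{{\mathfrak{r}}}
\newcommand\dd{{\mathfrak{d}}}
\newcommand\eps{\varepsilon}

\title[Large deviations for the zero-range process with long jumps]{Nonlocal $L^1$ contraction and large deviations for the zero-range process with long jumps}
\author{Claude}
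\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary 60F10, 60K35; secondary 35R11, 35K59, 82C22}

\keywords{Zero-range process, long jumps, dynamical large deviations, empirical flux, nonlocal and nonlinear diffusion, skeleton equation, $L^1$ contraction}

\begin{document}

\begin{abstract}
We prove the dynamical large deviation principle, with matching upper and lower bounds, for the density and the flux of the symmetric zero-range process with long jumps. It holds in any dimension and for every non-integrable even L\'evy kernel, hence for all fractional orders $\alpha\in(0,2)$. The jump rate grows linearly and need not be monotone, and the macroscopic nonlinearity is only assumed bi-Lipschitz. The lower bound is obtained at every path of finite cost. It rests on an $L^1$ contraction principle for nonlocal and nonlinear diffusions driven by a control of finite Poisson entropy.
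\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines the probability that a zero-range process with long jumps follows an atypical macroscopic evolution. Let $\Td=\R^d/\Z^d$ and $\TN=N^{-1}\Z^d/\Z^d$. The process lives on the configurations $\eta\in\N^{\TN}$ and has the generator
\begin{equation}\label{generator}
\mathcal{A}_Nf(\eta):=\sum_{x\in\TN}\ \sum_{z\in\TN\setminus\{0\}}K_N(z)\,g(\eta_x)\big(f(\eta-\delta_x+\delta_{x+z})-f(\eta)\big).
\end{equation}
Its typical density solves the nonlocal filtration equation
\begin{equation}\label{hydro}
\partial_t\rho(t,x)=\PV\int_{\Td}\big(\Phi(\rho(t,x+z))-\Phi(\rho(t,x))\big)K(z)\,dz .
\end{equation}
To define $\Phi$, let $\nu_s$, $s\geq0$, be the probability on $\N=\{0,1,\dots\}$ with $\nu_s(k)$ proportional to $s^k/(g(1)\cdots g(k))$. Then $\Phi$ is the inverse of the map $s\mapsto\sum_kk\,\nu_s(k)$. It is smooth on $[0,\infty)$, and $\Phi(\rho)$ is the mean of $g$ under $\nu_{\Phi(\rho)}$.

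We write $[x]$ for the point of $\TN$ nearest to $x$. Our standing assumptions are that, for some $\Lambda\geq1$,
\begin{align}
&\Lambda^{-1}k\leq g(k)\leq\Lambda k\quad\text{and}\quad\Lambda^{-1}\leq\Phi'\leq\Lambda,\label{cond-g}\\
&K\geq0\text{ is even,}\quad\int_{\Td}|z|^2K(z)\,dz<\infty,\quad\int_{\Td}K(z)\,dz=\infty,\label{cond-K}\\
&K_N(z)=a_N(z)\int_{[y]=z}K(y)\,dy.\label{cond-KN}
\end{align}
In \eqref{cond-KN} the weights $a_N$ are even, lie in $[\Lambda^{-1},\Lambda]$, and tend to $1$ uniformly on $\{|z|\geq r\}$ for each $r>0$.

The main example is $K(z)=|z|^{-d-\alpha}$ and $K_N=N^{-d}K$ with $\alpha\in(0,2)$. This is the zero-range process with $\alpha$-stable jumps, accelerated by $N^\alpha$. Anisotropic, discontinuous and logarithmically singular kernels are allowed too. Condition \eqref{cond-g} holds for the usual class of rates of \cite{LSV96}: $g$ is Lipschitz, vanishes only at $0$, and $g(k)-g(j)$ is bounded below by a positive constant when $k-j$ is large. Bounded and superlinear rates are not covered here.

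\subsubsection*{State-of-the-art}

The theory of large deviations from hydrodynamic limits begins with \cite{KOV89,DV89}; see the monograph \cite{KL99}. The classical method gives an upper bound at all paths, and a lower bound at the paths produced by smooth external fields. The two bounds agree if these special paths approximate all the others with converging cost. For linear equations this usually follows from convexity. For nonlinear ones it is a real issue, and for Kac's process the expected rate function turned out to be wrong \cite{Hey23}.

For the zero-range process with short jumps, Benois, Kipnis and Landim \cite{BKL95} proved the upper bound and the restricted lower bound. The gap was closed by Fehrman and Gess \cite{FG23}, through the well-posedness of the skeleton equation
\begin{equation}\label{local-skeleton}
\partial_t\rho=\Delta\Phi(\rho)-{\rm div}\big(\Phi(\rho)^{1/2}b\big),\qquad b\in L^2 .
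\end{equation}
See \cite{FGH} for the whole space and \cite{GH26} for porous medium scalings.

With long jumps, hydrodynamic limits were obtained by Jara \cite{Jar08} and, for asymmetric kernels, by Sethuraman and Shahar \cite{SS18}. The stationary state of the boundary driven zero-range process is analysed in \cite{BGJS22}. The macroscopic fluctuation theory of long-range Ginzburg--Landau dynamics, whose noise is Gaussian, is developed in \cite{BC25,BGM26}. Large deviations and gradient flows for fractional diffusion are discussed in \cite{BH26}. Large deviations of fluxes are known for mean-field jump processes with finitely many types of jumps, see e.g.\ \cite{PR19}; no local equilibrium is involved there. To our knowledge, matching dynamical bounds for \eqref{generator} with a nonlinear $\Phi$ were not known for any $\alpha$ or $d$.

\subsubsection*{Main contribution}

We prove the full large deviation principle for the pair formed by the density and the flux of jumps; see Theorem \ref{thm:ldp}. The rate function is the relative entropy of the flux with respect to its typical value, restricted to paths of finite energy. The initial law may be deterministic or random. The principle for the density alone follows, with the usual variational rate function; see Corollary \ref{cor:density}. The analytic core is the $L^1$ contraction of Theorem \ref{thm:contraction}. We use no attractiveness, spectral gap or Sobolev embedding, and no convexity or concavity of $\Phi$.

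\subsubsection*{The obstacle to the lower bound}

Put $u=\Phi(\rho)$. A fluctuation replaces the typical flux $u(t,x)K(z)$ from $x$ to $x+z$ by $(u(t,x)+h(t,x,z))K(z)$. Its cost is
\begin{equation}\label{cost-intro}
\int u\,\ell(1+h/u)\,K(z)\,dt\,dx\,dz,\qquad\ell(\gamma):=\gamma\log\gamma-\gamma+1 .
\end{equation}
In \eqref{local-skeleton} the cost is $\frac12\|b\|^2_{L^2}$, so one can freeze $b$ and vary the density at no expense. This is not so for \eqref{cost-intro}. If we freeze $h$, the flux becomes negative where the density is too low. If we freeze the ratio $h/u$, which is uncontrolled near vacuum, the cost may blow up where the density is too high.

\subsubsection*{A saturated feedback}

We freeze the ratio below the target and freeze $h$ above it. When the system is at density $\sigma$ instead of $\rho$, we thus apply the control
\begin{equation}\label{feedback}
\tilde h:=h\,\min\Big\{1,\frac{\Phi(\sigma)}{\Phi(\rho)}\Big\}.
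\end{equation}
It never costs more than $h$, and the resulting flux is nondecreasing in $\sigma$. The second property forces $\sigma=\rho$. To prove it, we do not separate small and large jumps. We keep the whole nonlocal dissipation as an integral over pairs of points, and use an inequality between the four values taken by two solutions at two points. This technique is due to Alibaud, Andreianov and Ou\'edraogo \cite{AAO20}, for equations without control. The feedback is then run directly on the particle system, as in the weak convergence approach to large deviations \cite{BD19}.

\subsubsection*{Outline of the paper}

Section \ref{sec:results} states the results and Section \ref{sec:prelim} collects elementary tools. The contraction principle is derived in Section \ref{sec:uniq}, by a formal computation followed by a complete proof. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and lower bounds. A chain rule and a replacement lemma are proved in the appendices.

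\subsubsection*{Notation}

The time $T>0$ is fixed. We set $X:=[0,T]\times\Td\times(\Td\setminus\{0\})$ and consider on $X$ the measures
$$
dm:=K(z)\,dt\,dx\,dz,\qquad m_N:=dt\otimes N^{-d}\sum_{x\in\TN}\delta_x\otimes\sum_{z\neq0}K_N(z)\delta_z .
$$
Both are invariant under the involution $\iota(t,x,z):=(t,x+z,-z)$. For $f=f(t,x)$,
$$
\tau f(t,x,z):=f(t,x+z),\qquad\nabla f:=\tau f-f .
$$
No classical gradient appears in the sequel. The space $\mathcal{M}(\Td)$ of finite nonnegative measures carries the weak topology, and the space $\mathcal{M}(X)$ of nonnegative Radon measures carries the vague topology. Absolutely continuous measures on $\Td$ are identified with their densities. For a path $\pi$ in $\mathcal{M}(\Td)$ and $\varphi\in C^\infty([0,T]\times\Td)$,
$$
L(\pi;\varphi):=\langle\pi_T,\varphi_T\rangle-\langle\pi_0,\varphi_0\rangle-\int_0^T\langle\pi_t,\partial_t\varphi_t\rangle\,dt .
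$$
Finally $\Theta(a):=a\log(1+a)$ and $0/0:=0$.

\section{Controlled solutions and rate function: Definitions and main results}\label{sec:results}

The elementary cost is $c(a,h):=a\,\ell(1+h/a)$ if $a>0$ and $h\geq-a$. We put $c(0,0):=0$ and $c:=\infty$ in all other cases.

\begin{defi}[Controlled solutions]\label{def:controlled}
A path $\rho\in C([0,T];\mathcal{M}(\Td))$ is \emph{admissible} if $\rho_t\in L^1(\Td)$ for all $t$ and $u:=\Phi(\rho)$ has finite energy,
$$
\mathcal{E}(\rho):=\frac12\int_X|\nabla\sqrt u|^2\,dm<\infty .
$$
A \emph{controlled solution} is a pair $(\rho,h)$ such that $\rho$ is admissible, $h:X\to\R$ is measurable with $\int_Xc(u,h)\,dm<\infty$, and
\begin{equation}\label{skeleton}
L(\rho;\varphi)=\int_X\big(h-\tfrac12\nabla u\big)\nabla\varphi\,dm\quad\text{for all }\varphi\in C^\infty([0,T]\times\Td).
\end{equation}
\end{defi}

\begin{remark}
The integral in \eqref{skeleton} converges absolutely by Lemma \ref{lem:cost}. For $h=0$ we recover the weak form of \eqref{hydro}. Restricting a rate function to paths of finite energy is customary, see e.g.\ \cite{QRV99}.
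\end{remark}

Let $\PP_N$ be the law of the process with initial distribution $\mu_N$. The empirical density and flux are
$$
\pi^N_t:=N^{-d}\sum_{x\in\TN}\eta_x(t)\,\delta_x,\qquad J^N:=N^{-d}\sum\delta_{(t,x,z)},
$$
where the last sum has one term for each jump from $x$ to $x+z$ at a time $t\leq T$. The pair $(\pi^N,J^N)$ belongs to $\mathcal{X}:=D([0,T];\mathcal{M}(\Td))\times\mathcal{M}(X)$, the first factor having the Skorokhod topology. We assume that
\begin{align}
&\pi_0^N\text{ satisfies a large deviation principle with speed $N^d$ and rate $I_0$},\label{init-1}\\
&\lim_{B\to\infty}\limsup_{N\to\infty}N^{-d}\log\mu_N\Big(N^{-d}\sum_x\Theta(\eta_x)>B\Big)=-\infty .\label{init-2}
\end{align}

\begin{remark}
This covers deterministic configurations such that $N^{-d}\sum_x\Theta(\eta_x)$ is bounded and $\pi_0^N$ converges; then $I_0$ is zero at the limit and infinite elsewhere. It also covers the equilibrium product measure of density $\rho_*>0$, for which $I_0(\rho)=\int_{\Td}\int_{\rho_*}^{\rho(x)}\log(\Phi(a)/\Phi(\rho_*))\,da\,dx$ on $L^1(\Td)$.
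\end{remark}

\begin{defi}[Rate function]
If $(\rho,h)$ is a controlled solution and $J=(\Phi(\rho)+h)\,m$, we set
$$
I(\rho,J):=I_0(\rho_0)+\int_Xc(\Phi(\rho),h)\,dm .
$$
At all other points of $\mathcal{X}$ we set $I:=\infty$.
\end{defi}

\begin{theo}[Large deviations of the density and the flux]\label{thm:ldp}
Assume \eqref{cond-g}--\eqref{cond-KN} and \eqref{init-1}--\eqref{init-2}. Then $I$ has compact level sets, and for all closed $\mathcal{C}\subset\mathcal{X}$ and open $\mathcal{O}\subset\mathcal{X}$,
\begin{align}
\limsup_{N\to\infty}N^{-d}\log\PP_N\big((\pi^N,J^N)\in\mathcal{C}\big)&\leq-\inf_{\mathcal{C}}I,\label{upper}\\
\liminf_{N\to\infty}N^{-d}\log\PP_N\big((\pi^N,J^N)\in\mathcal{O}\big)&\geq-\inf_{\mathcal{O}}I.\label{lower}
\end{align}
\end{theo}

\begin{corollary}[Large deviations of the density]\label{cor:density}
Under the same assumptions, $\pi^N$ satisfies the large deviation principle with speed $N^d$ and the good rate function
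$$
I_0(\rho_0)+\sup_{\varphi\in C^\infty([0,T]\times\Td)}\Big\{L(\rho;\varphi)-\PV\int_X\Phi(\rho)\big(e^{\nabla\varphi}-1\big)\,dm\Big\}
$$
on admissible paths, and $\infty$ elsewhere.
\end{corollary}

The lower bound depends on the following result.

\begin{theo}[$L^1$ contraction]\label{thm:contraction}
Assume \eqref{cond-g}--\eqref{cond-K}. Let $(\rho,h)$ and $(\sigma,\tilde h)$ be controlled solutions related by \eqref{feedback}. Then
\begin{equation}\label{contraction}
\int_{\Td}(\rho_s-\sigma_s)^+dx\leq\int_{\Td}(\rho_0-\sigma_0)^+dx\quad\text{for all }s\in[0,T].
\end{equation}
In particular, $\sigma_0=\rho_0$ implies $(\sigma,\tilde h)=(\rho,h)$.
\end{theo}

\begin{remark}
Taking $h=0$, we see that $I$ has a unique zero whenever $I_0$ does. Theorem \ref{thm:ldp} therefore contains the hydrodynamic limit to \eqref{hydro}.
\end{remark}

\section{Preliminary lemmas}\label{sec:prelim}

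\subsection{Properties of the cost $c$}

For $a\geq0$, a direct computation gives
\begin{equation}\label{legendre}
c(a,h)=\sup_{p\in\R}\big\{hp-a(e^p-1-p)\big\}.
\end{equation}

\begin{lem}\label{lem:cost}
The function $c$ is convex, positively homogeneous of degree one, and nonincreasing in $a\geq0$. Moreover,
\begin{equation}\label{young}
|hp|\leq c(a,h)+ap^2\quad\text{if }|p|\leq1 .
\end{equation}
For a controlled solution, $|z|(|h|+|\nabla u|)\in L^1(m)$.
\end{lem}

\begin{proof}
The first assertions follow from \eqref{legendre}, since $0\leq e^p-1-p$ everywhere and $e^p-1-p\leq p^2$ on $[-1,1]$. For the last one, use \eqref{young} with $p=|z|/\sqrt d$, the identity $|\nabla u|=|\nabla\sqrt u|(\sqrt u+\sqrt{\tau u})$, and the fact that $u|z|^2\in L^1(m)$.
\end{proof}

The function $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex and positively homogeneous as well. The next lemma controls nonlinear test functions uniformly in a truncation level $M$.

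\begin{lem}\label{lem:tame}
Let $Z:[0,\infty)^2\to\R$ be Lipschitz with constant $C_0/M$, and let $Z(a,b)=0$ for $a\geq2M$. Suppose that $Z$ either vanishes for $b\geq2M$ or does not depend on $b$. Given $a,b,a',b'\geq0$, put
$$
\rr:=|\sqrt{a'}-\sqrt a|+|\sqrt{b'}-\sqrt b|,\qquad Y:=|Z(a',b')-Z(a,b)| .
$$
Then, whenever $0\leq u\leq\Lambda a$, $0\leq u'\leq\Lambda a'$ and $h\in\R$,
\begin{align}
(\sqrt a+\sqrt{a'})\,Y&\leq C\rr,\label{tame-1}\\
(|h|+|u'-u|)\,Y&\leq C\big(c(u,h)+(\sqrt{u'}-\sqrt u)^2+\rr^2\big),\label{tame-2}
\end{align}
where $C$ depends only on $C_0$ and $\Lambda$.
\end{lem}

\begin{proof}
We have $|Z|\leq2C_0$, and $Z$ is $CM^{-1/2}$-Lipschitz in the variables $(\sqrt a,\sqrt b)$. This gives \eqref{tame-1} if $a,a'\leq8M$. If for instance $a>8M$, then $Y=0$ unless $a'<2M$, in which case $\sqrt a+\sqrt{a'}\leq3\rr$. For \eqref{tame-2}, apply \eqref{young} with $p=Y/(4C_0)$, factor $u'-u$ as in the previous proof, and use \eqref{tame-1}.
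\end{proof}

\subsection{Properties of the kernel $K$}

Let $\mathcal{Q}$ be the set of continuous functions $Q$ on $[0,T]\times\Td\times\Td$ such that $|Q(t,x,z)+Q(t,x,-z)|\leq C|z|^2$ for some $C$. If $\varphi$ is smooth and $F\in C_c(X)$, then $F$, $\nabla\varphi$, $|\nabla\varphi|^2$ and $e^{\nabla\varphi+F}-1$ belong to $\mathcal{Q}$.

\begin{lem}\label{lem:kernel}
For $Q\in\mathcal{Q}$, the function $\PV\int Q(t,x,z)K(z)\,dz$ is continuous, and it is the uniform limit of $\sum_{z\neq0}Q(t,x,z)K_N(z)$.
\end{lem}

\begin{proof}
By evenness we can replace $Q$ by its even part in $z$. Since $|[y]|$ and $|y|$ are comparable when $[y]\neq0$, the region $|z|\leq r$ then contributes at most $C\int_{|y|\leq Cr}|y|^2K$ to the sum and to the integral. On the complement, use \eqref{cond-KN} and the uniform continuity of $Q$.
\end{proof}

For $u\in L^1((0,T)\times\Td)$, the symbol $\PV\int_XuQ\,dm$ denotes the integral of $u$ against this continuous function. The invariance under $\iota$ gives, for admissible paths,
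\begin{equation}\label{ibp}
\PV\int_Xu\,\nabla\varphi\,dm=-\frac12\int_X\nabla u\,\nabla\varphi\,dm .
\end{equation}
The kernel also provides its own approximate unit. For small $r>0$, put
$$
b_r:=\int_{|z|>r}K(z)\,dz,\qquad\kappa_r:=b_r^{-1}K\one_{|z|>r}.
$$
By \eqref{cond-K}, $b_r\to\infty$ and $\kappa_r\to\delta_0$ as $r\downarrow0$. We denote by $\kappa_r^N$ the image of the probability $\kappa_r(z)\,dz$ under $z\mapsto[z]$.

\subsection{Properties of the process}

We use the step functions
$$
\rho^N(t,x):=\eta_{[x]}(t),\qquad G^N:=g(\rho^N).
$$
The mass $\int\rho^Ndx$ is conserved. Given its initial state, the process is therefore a finite Markov chain. The compensator of $J^N$ is $G^Nm_N$, and
\begin{equation}\label{conservation}
L(\pi^N;\varphi)=\int_X\nabla\varphi\,dJ^N .
\end{equation}
The product measure with marginal $\nu_1$ is reversible. We write $\PP_N^{\rm eq}$ and $\EE_N^{\rm eq}$ for the process started from it. For a probability $\mu$ on configurations, put
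$$
D_{x,y}(\mu):=\sum_{\eta}\Big(\sqrt{g(\eta_x+1)\mu(\eta+\delta_x)}-\sqrt{g(\eta_y+1)\mu(\eta+\delta_y)}\Big)^2 .
$$
Then $D_N(\mu):=\frac12\sum_{x}\sum_{z\neq0}K_N(z)D_{x,x+z}(\mu)$ is the Dirichlet form of the square root of the density of $\mu$. We need four standard facts on Markov chains, for which we refer to \cite[Appendix 1]{KL99}.

\begin{lem}\label{lem:markov}
\begin{enumerate}[\rm(i)]
\item For bounded measurable $F$, the process
$$
s\mapsto\exp\Big(N^d\int_{t\leq s}F\,dJ^N-N^d\int_{t\leq s}G^N(e^F-1)\,dm_N\Big)
$$
is a martingale of mean one, for every initial configuration.
\item Let $V_t(\eta)$ be continuous in $t$. Then
$$
\log\EE^{\rm eq}_N\Big[\one_{{\rm mass}\leq M}\exp\int_0^TV_t(\eta(t))\,dt\Big]\leq\int_0^T\sup_\mu\big\{\mu(V_t)-D_N(\mu)\big\}\,dt,
$$
where $\mu$ ranges over the probabilities on configurations of mass at most $M$.
\item Let $\QQ$ be the law of the process with initial law $\tilde\mu$ and with rates multiplied by a bounded measurable $\gamma(t,x,z;\eta)\geq0$. Its relative entropy is
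$$
H(\QQ|\PP_N)=H(\tilde\mu|\mu_N)+N^d\,\EE^{\QQ}\int_XG^N\ell(\gamma)\,dm_N .
$$
\item For every event $A$, $\ \QQ(A)\log(1/\PP_N(A))\leq H(\QQ|\PP_N)+\log2$.
\end{enumerate}
\end{lem}

\section{Uniqueness and $L^1$ contraction for controlled solutions}\label{sec:uniq}

This section proves Theorem \ref{thm:contraction}. We write
$$
u:=\Phi(\rho),\qquad v:=\Phi(\sigma),\qquad w:=u-v,\qquad\xi:=\rho-\sigma .
$$
The functions $w$ and $\xi$ have the same sign, and \eqref{feedback} reads
\begin{equation}\label{h-diff}
h-\tilde h=h\,w^+/u .
\end{equation}

\subsection{A formal computation}

Testing the difference of the two equations with $\one_{w>0}$ would give
$$
\frac{d}{dt}\int\xi^+dx=\iint\Big(w+\frac{h\,w^+}{u}\Big)\nabla\one_{w>0}\,K(z)\,dx\,dz .
$$
As $h\geq-u$, the first factor is nonnegative where $w>0$ and nonpositive elsewhere. The second factor has the opposite signs, so the integrand is nonpositive.

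This is not a proof. The function $\one_{w>0}$ may have infinite energy, the flux is not integrable near $z=0$, and the densities are neither bounded nor bounded away from zero. We will regularize the sign and truncate the density. At a fixed pair of points the regularized integrand converges, so it suffices to find an integrable upper bound.

\subsection{Rigorous proof}

We need the following chain rule, proved in Appendix \ref{app:chain}.

\begin{lem}\label{lem:chain}
Let $(\rho,h)$ and $(\sigma,\tilde h)$ be any two controlled solutions, and let $E\in C^2_c([0,\infty)^2)$. For all $s\in[0,T]$,
\begin{multline*}
\int_{\Td}E(\rho_s,\sigma_s)\,dx-\int_{\Td}E(\rho_0,\sigma_0)\,dx\\
=\int_{t\leq s}\Big\{\big(h-\tfrac12\nabla u\big)\nabla[\partial_1E(\rho,\sigma)]+\big(\tilde h-\tfrac12\nabla v\big)\nabla[\partial_2E(\rho,\sigma)]\Big\}\,dm,
\end{multline*}
and the last integral converges absolutely.
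\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Let $S$ be smooth and convex, with $S=0$ on $(-\infty,0]$ and $S'=1$ on $[1,\infty)$. Let $\zeta_1$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $S_\delta:=\delta S(\cdot/\delta)$ and $\zeta_M:=\zeta_1(\cdot/M)$. The function
$$
E(a,b):=\zeta_M(a)S_\delta(a-b)
$$
is supported in $\{b\leq a\leq2M\}$, so Lemma \ref{lem:chain} applies. We abbreviate
$$
\zeta:=\zeta_M(\rho),\qquad\theta:=S_\delta'(\xi),\qquad Z:=\zeta_M'(\rho)S_\delta(\xi).
$$
By \eqref{h-diff}, the integrand in Lemma \ref{lem:chain} is
$$
\mathcal{I}=\underbrace{\big(h-\tfrac12\nabla u\big)\nabla Z}_{=:\mathcal{I}_1}+\underbrace{\frac{h\,w^+}{u}\,\nabla(\zeta\theta)}_{=:\mathcal{I}_2}+\underbrace{\big(-\tfrac12\nabla w\big)\nabla(\zeta\theta)}_{=:\mathcal{I}_3}.
$$
Set $\rr:=|\nabla\sqrt\rho|+|\nabla\sqrt\sigma|$ and $\dd:=c(u,h)+\rr^2$. By \eqref{cond-g}, $|\nabla\sqrt\rho|$ is comparable to $|\nabla\sqrt u|$, and likewise for $\sigma$ and $v$. Hence $\dd\in L^1(m)$. Below, $C$ is independent of $\delta$ and $M$, and $C_M$ is independent of $\delta$.

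\smallskip
\noindent{\bf Step 1:} {\it The cutoff term.} The function $\zeta_M'(a)S_\delta(a-b)$ is $(C/M)$-Lipschitz and is supported in $[0,2M]^2$. Lemma \ref{lem:tame}, applied to it and to $\zeta_M$, gives
\begin{equation}\label{step1}
|\mathcal{I}_1|\leq C\dd,\qquad(\sqrt\rho+\sqrt{\tau\rho})\,|\nabla\zeta|\leq C\rr .
\end{equation}

\smallskip
\noindent{\bf Step 2:} {\it The control term.} We first note that
\begin{equation}\label{sign-est}
\xi\,|\nabla\theta|\leq C\min\{\xi,|\nabla\xi|\}\quad\text{where }\xi>0 .
\end{equation}
Indeed $|\nabla\theta|\leq1$. If $\xi\leq2\delta$, we use $|S_\delta''|\leq C/\delta$. If $\xi>2\delta$, then either $\nabla\theta=0$, or $\tau\xi<\delta$ and $|\nabla\xi|\geq\xi/2$.

Next, for $0\leq b\leq a$ and $b'\geq0$ we have $\min\{a,|b'-b|\}\leq3\sqrt a\,|\sqrt{b'}-\sqrt b|$, as one sees by considering $b'\leq4a$ and $b'>4a$. Where $\xi>0$, we use this with $a=\rho$, for $b=\rho$ and for $b=\sigma$. We get $\min\{\xi,|\nabla\xi|\}\leq3\sqrt\rho\,\rr$.

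Now put $p:=(w^+/u)\nabla(\zeta\theta)$, so that $|p|\leq1$ and $p=0$ where $\xi\leq0$. Where $\xi>0$, the above bounds and \eqref{step1} yield
$$
\sqrt u\,|p|\leq C\frac{\xi}{\sqrt\rho}\big(|\nabla\zeta|+|\nabla\theta|\big)\leq C\rr .
$$
By \eqref{young}, $|\mathcal{I}_2|=|hp|\leq C\dd$. In particular, vacuum causes no difficulty.

\smallskip
\noindent{\bf Step 3:} {\it The diffusion term.} Write
$$
\nabla(\zeta\theta)=\min\{\zeta,\tau\zeta\}\,\nabla\theta+\theta_*\nabla\zeta,
$$
where $\theta_*:=\theta$ if $\rho\leq\tau\rho$ and $\theta_*:=\tau\theta$ otherwise. If $\theta_*\neq0$, then $\sigma<\rho$ at one of the two points. In that case
$$
|\nabla w|\leq\Lambda(|\nabla\rho|+|\nabla\sigma|)\leq C\rr\,(\sqrt\rho+\sqrt{\tau\rho}+\rr),
$$
so that $|\theta_*\nabla\zeta\,\nabla w|\leq C\rr^2$ by \eqref{step1}. Collecting the estimates so far,
\begin{equation}\label{I-bound}
\mathcal{I}\leq C\dd+\mathcal{I}_4,\qquad\mathcal{I}_4:=-\tfrac12\min\{\zeta,\tau\zeta\}\,\nabla w\,\nabla\theta .
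\end{equation}

We claim that $\mathcal{I}_4\leq C_M\dd$. If $\xi\leq0$ or $\tau\xi\leq0$, then $\nabla w\,\nabla\theta\geq0$. So $\mathcal{I}_4>0$ requires $\xi>0$ and $\tau\xi>0$, and then the four values $\rho,\tau\rho,\sigma,\tau\sigma$ lie in $[0,2M]$. We argue as for local quasilinear equations with Lipschitz coefficients \cite{CM89}. Write $w=q\,\xi$ with $q:=\int_0^1\Phi'(\sigma+\lambda\xi)\,d\lambda>0$. Then $\nabla w=\tau q\,\nabla\xi+\xi\,\nabla q$ and $\nabla\xi\,\nabla\theta\geq0$. By \eqref{sign-est} and the smoothness of $\Phi$ on $[0,2M]$,
$$
-\nabla w\,\nabla\theta\leq|\nabla q|\;\xi\,|\nabla\theta|\leq C_M(|\nabla\rho|+|\nabla\sigma|)^2\leq C_M\rr^2,
$$
which proves the claim.

\smallskip
\noindent{\bf Step 4:} {\it Passage to the limit.} As $\delta\downarrow0$, $\theta\to\one_{w>0}$ pointwise. The limit of $\mathcal{I}_4$ is nonpositive, so $\lim_\delta\mathcal{I}\leq C\dd$ by \eqref{I-bound}.

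On the $\iota$-invariant set $X_M:=\{\rho\leq M,\ \tau\rho\leq M\}$ the cutoff is inactive, and
$$
\lim_{\delta\downarrow0}\mathcal{I}=\Big(\frac{h\,w^+}{u}-\frac12\nabla w\Big)\nabla\one_{w>0}.
$$
This vanishes unless exactly one of $w,\tau w$ is positive. If $w>0\geq\tau w$, then
$$
\lim_{\delta\downarrow0}\,(\mathcal{I}+\mathcal{I}\circ\iota)=-\frac{h\,w}{u}-(w-\tau w)\leq\tau w\leq0,
$$
because $h\geq-u$. The other case is symmetric. Altogether,
$$
\lim_{\delta\downarrow0}\,(\mathcal{I}+\mathcal{I}\circ\iota)\leq C(\dd+\dd\circ\iota)\one_{X\setminus X_M}.
$$
By Step 3, $\mathcal{I}\leq C_M\dd$ for all $\delta$. Lemma \ref{lem:chain} and Fatou's lemma thus give
$$
\int_{\Td}\zeta_M(\rho_s)\,\xi_s^+\,dx\leq\int_{\Td}\xi_0^+\,dx+C\int_{X\setminus X_M}\dd\,dm .
$$
Letting $M\to\infty$ proves \eqref{contraction}. If $\rho_0=\sigma_0$, then $\rho\leq\sigma$. Both masses are conserved by \eqref{skeleton}, so $\rho=\sigma$ and $\tilde h=h$.
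\end{proof}

\section{Compactness and upper bound}\label{sec:upper}

\subsection{Good trajectories}

The probabilistic estimates are gathered in one statement. Given events $\mathcal{G}_N$, a \emph{good sequence} is a choice of one trajectory in $\mathcal{G}_N$ for each $N$ in an infinite set.

\begin{proposition}\label{prop:good}
For every $R>0$ there are $B<\infty$ and events $\mathcal{G}_N$ such that
\begin{equation}\label{good-proba}
\limsup_{N\to\infty}N^{-d}\log\PP_N(\mathcal{G}_N^c)\leq-R,
\end{equation}
and every good sequence has a subsequence along which:
\begin{enumerate}[\rm(i)]
\item $\pi^N\to\rho$ uniformly in time and $J^N\to J$, where $\rho$ is admissible, with mass and energy at most $B$;
\item $G^N$ is equi-integrable on $(0,T)\times\Td$ and, for all bounded measurable $\psi$,
$$
\int_0^T\Big|\int_{\Td}\big(G^N-\Phi(\rho)\big)\psi(t,x)\,dx\Big|\,dt\to0 .
$$
\end{enumerate}
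\end{proposition}

By Lemma \ref{lem:kernel}, item (ii) implies
\begin{equation}\label{Q-limit}
\int_XG^NQ\,dm_N\to\PV\int_X\Phi(\rho)\,Q\,dm\quad\text{for all }Q\in\mathcal{Q}.
\end{equation}
The proof uses the replacement lemma below, established in Appendix \ref{app:replacement}.

\begin{lem}\label{lem:replacement}
Let $B,\delta,R>0$. For all small enough $r>0$, the event
$$
\int_0^T\!\!\int_{\Td}\Theta(\rho^N)\leq BT\quad\text{and}\quad\int_0^T\!\!\int_{\Td}\big|\kappa_r^N*G^N-\Phi(\kappa_r^N*\rho^N)\big|>\delta
$$
has $\PP_N^{\rm eq}$-probability at most $e^{-RN^d}$ when $N$ is large.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:good}]
By \eqref{cond-g}, $\nu_1(k)\geq e^{-C(1+\Theta(k))}$ and $e^{\Theta/2}$ is $\nu_1$-integrable. The first bound shows that for any event $A$ and any $B'$,
$$
\PP_N(A)\leq\mu_N\Big(N^{-d}\sum_x\Theta(\eta_x)>B'\Big)+e^{C(1+B')N^d}\,\PP_N^{\rm eq}(A).
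$$
Since $R$ is arbitrary, \eqref{init-2} allows us to work under $\PP_N^{\rm eq}$.

We list countably many conditions, each failing with probability at most $e^{-(R+1)N^d}$ for large $N$. We impose the $j$-th one only for $N\geq N_j$, with $N_j$ so large that it then fails with probability at most $2^{-j}e^{-RN^d}$. This defines $\mathcal{G}_N$ and gives \eqref{good-proba}. Along a good sequence, each condition holds eventually.

\smallskip
\noindent(a) {\it Entropy.} We require $\int\Theta(\rho^N_t)\,dx\leq B_0$ for each rational $t\in[0,T]$, and $\iint\Theta(\rho^N)\leq B_0T$. For large $B_0$ this is allowed by stationarity, Jensen's inequality in time and the exponential Chebyshev inequality. The mass is then at most $B_0+2$.

\smallskip
\noindent(b) {\it Equicontinuity and flux.} For $j\geq1$ and $\varphi$ in a countable set of smooth functions dense in $C(\Td)$, we require
$$
\sup_{|t-s|\leq\delta(j,\varphi)}|\langle\pi_t^N-\pi_s^N,\varphi\rangle|\leq1/j,\qquad J^N(\{|z|\geq1/j\})\leq B_j .
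$$
Take $F=\pm\lambda\nabla\varphi$ in Lemma \ref{lem:markov}(i). When the mass is bounded, Lemma \ref{lem:kernel} and Doob's inequality bound the probability of an increment larger than $1/(3j)$, within a given time interval of length $\delta$, by $2\exp(-N^d(\lambda/(3j)-C_{\lambda,\varphi}\delta))$. So we choose $\lambda$ large and then $\delta$ small. The bound on $J^N$ follows in the same way from $F=\one_{|z|\geq1/j}$.

\smallskip
\noindent(c) {\it Replacement.} We require $\|\kappa_{r_j}^N*G^N-\Phi(\kappa_{r_j}^N*\rho^N)\|_{L^1}\leq1/j$, where $r_j\downarrow0$ is given by Lemma \ref{lem:replacement}.

\smallskip
\noindent(d) {\it Energy.} We require $\int G^N(1-e^F)\,dm_N\leq R+1$ for $F$ in a countable dense subset of $\{F\in C_c(X):F\circ\iota=-F\}$. To justify this, note that
\begin{equation}\label{hellinger}
\sup_{p\in\R}\big\{a(1-e^p)+b(1-e^{-p})\big\}=(\sqrt a-\sqrt b)^2 .
\end{equation}
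The triangle inequality in $\ell^2$ gives $\big(\sqrt{\mu(g(\eta_x))}-\sqrt{\mu(g(\eta_y))}\big)^2\leq D_{x,y}(\mu)$. Hence $V_t:=\sum_{x,z}K_N(z)g(\eta_x)(1-e^{F(t,x,z)})$ satisfies $\mu(V_t)\leq D_N(\mu)$. By Lemma \ref{lem:markov}(ii), $\EE_N^{\rm eq}\exp\int V_t\,dt\leq1$, and Chebyshev's inequality applies.

\smallskip
Consider now a good sequence. By (a), (b) and the Arzel\`a--Ascoli argument, a subsequence satisfies $J^N\to J$ and $\pi^N\to\rho$ uniformly, with $\rho$ continuous. By lower semicontinuity and the superlinearity of $\Theta$, $\rho_t$ has a density with $\int\Theta(\rho_t)\leq B_0$. This holds first for rational $t$ and then for all $t$. The functions $G^N\leq\Lambda\rho^N$ are equi-integrable by (a).

For fixed $r$, $\kappa_r^N*\rho^N\to\kappa_r*\rho$ in $L^1$. This is clear for a continuous kernel, and follows for $\kappa_r$ by approximation in $L^1$. Hence (c) gives
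$$
\limsup_N\|\kappa_{r_j}^N*G^N-\Phi(\rho)\|_{L^1}\leq1/j+\Lambda\|\kappa_{r_j}*\rho-\rho\|_{L^1},
$$
which tends to $0$ as $j\to\infty$. Moreover,
$$
\int_0^T\Big|\int_{\Td}(G^N-\kappa_{r_j}^N*G^N)\psi\,dx\Big|\,dt\leq\int_0^T\!\!\int_{\Td}G^N\,|\psi-\kappa_{r_j}^N*\psi| .
$$
By equi-integrability and the continuity of translations in $L^1$, the right-hand side vanishes as $N\to\infty$ and then $j\to\infty$. This proves (ii).

Finally, let $u=\Phi(\rho)$. Passing to the limit in (d) by \eqref{Q-limit} and symmetrizing,
$$
\frac12\int_X\big\{u(1-e^F)+\tau u\,(1-e^{-F})\big\}\,dm\leq R+1 .
$$
By dominated convergence, this extends to bounded measurable $F=-F\circ\iota$ that vanish near $z=0$. We take truncations of $\frac12\log(\tau u/u)$, with the value $0$ where $u=\tau u=0$. Then \eqref{hellinger} and monotone convergence give $\mathcal{E}(\rho)\leq R+1$.
\end{proof}

Let $\mathcal{K}_R\subset\mathcal{X}$ be the set of limits of good sequences. It is compact, by a diagonal argument. For every open set $\mathcal{O}\supset\mathcal{K}_R$, the event $\mathcal{G}_N$ implies $(\pi^N,J^N)\in\mathcal{O}$ when $N$ is large. From now on we write $\PP_N(\mathcal{O})$ for $\PP_N((\pi^N,J^N)\in\mathcal{O})$.

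\subsection{The upper bound}

\begin{lem}\label{lem:local-upper}
Let $(\rho,J)\in\mathcal{X}$ and $a<I(\rho,J)$. There is an open neighborhood $\mathcal{O}$ of $(\rho,J)$ such that $\limsup N^{-d}\log\PP_N(\mathcal{O})\leq-a$.
\end{lem}

\begin{proof}
Fix $R>|a|$. If $(\rho,J)\notin\mathcal{K}_R$, some neighborhood is avoided on $\mathcal{G}_N$ for large $N$, and we are done. So let $(\rho,J)\in\mathcal{K}_R$ and $u=\Phi(\rho)$. For smooth $\varphi$ and $F\in C_c(X)$, set
$$
\Psi(\varphi,F):=L(\rho;\varphi)+\int_XF\,dJ-\PV\int_Xu\,(e^{\nabla\varphi+F}-1)\,dm .
$$
We claim that
\begin{equation}\label{claim-sup}
I(\rho,J)\leq I_0(\rho_0)+\sup\Psi .
\end{equation}
We may assume that the supremum is finite. Taking $\varphi=0$, the variational formula for the relative entropy of Radon measures shows that $J=(u+h)m$ with $\int c(u,h)\,dm\leq\sup\Psi$.

It remains to check \eqref{skeleton}. Let $\chi_r=\chi_r(z)\in[0,1]$ be even and continuous, equal to $1$ near $0$ and supported in $\{|z|\leq r\}$. With $F=-(1-\chi_r)\nabla\varphi$,
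$$
\Psi(\varphi,F)=L(\rho;\varphi)-\int_X(1-\chi_r)\big(h-\tfrac12\nabla u\big)\nabla\varphi\,dm-\PV\int_Xu\,(e^{\chi_r\nabla\varphi}-1)\,dm .
$$
The last term is $O(\int_{|z|\leq r}|z|^2K)$. The middle one converges as $r\downarrow0$, by the proof of Lemma \ref{lem:cost}. So the difference of the two sides of \eqref{skeleton} is at most $\sup\Psi$ for every $\varphi$. Being linear in $\varphi$, it vanishes. This proves \eqref{claim-sup}.

Choose $\varphi$, $F$, $a_0<I_0(\rho_0)$ and $a_1<\Psi(\varphi,F)$ with $a_0+a_1\geq a$. Put
$$
\Psi_N:=\int_X(\nabla\varphi+F)\,dJ^N-\int_XG^N(e^{\nabla\varphi+F}-1)\,dm_N .
$$
By \eqref{conservation} and \eqref{Q-limit}, $\Psi_N\to\Psi(\varphi,F)$ along every good sequence converging to $(\rho,J)$. Hence, if $\mathcal{O}$ is small and $N$ is large, $\Psi_N\geq a_1$ for the trajectories of $\mathcal{G}_N$ with $(\pi^N,J^N)\in\mathcal{O}$. We can also arrange that $\mathcal{O}$ confines $\pi_0^N$ to a closed set $U$ on which $I_0\geq a_0$. By Lemma \ref{lem:markov}(i),
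$$
\PP_N(\mathcal{O})\leq\PP_N(\mathcal{G}_N^c)+e^{-a_1N^d}\mu_N(\pi_0^N\in U).
$$
We conclude with \eqref{init-1} and \eqref{good-proba}.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $a<\inf_{\mathcal{C}}I$ and $R>|a|$. Cover $\mathcal{C}\cap\mathcal{K}_R$ by finitely many neighborhoods $\mathcal{O}_i$ from Lemma \ref{lem:local-upper}. Together with the complement of $\mathcal{C}$, they cover $\mathcal{K}_R$. So $\PP_N(\mathcal{C})\leq\PP_N(\mathcal{G}_N^c)+\sum_i\PP_N(\mathcal{O}_i)$ for large $N$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proof}[Proof of \eqref{lower}]
Fix $(\rho,J)\in\mathcal{O}$ with $I_*:=I(\rho,J)<\infty$. Write $u=\Phi(\rho)$ and $J=(u+h)m$. Fix also $R>I_*$ and the corresponding $\mathcal{G}_N$, $B$ and $\mathcal{K}_R$.

\smallskip
\noindent{\bf Step 1:} {\it The tilted process.} Divide $\Td$ into $n^d$ equal half-open cubes, and let $\Pi_n$ denote the average in $x$ over these cubes. Put
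$$
u_n:=\Pi_nu,\qquad h_n:=\Pi_n\big(h\,\one_{h\leq nu}\,\one_{|z|\geq1/n}\big),
$$
so that $-u_n\leq h_n\leq nu_n$. For $z\in\TN\setminus\{0\}$, let $h_n^N(t,x,z)$ be the mean of $h_n(t,x,\cdot)$ over $\{[y]=z\}$ with respect to $K(y)\,dy$. For $x$ in a cube $\Gamma$, put
$$
\bar G^N(t,x):=n^dN^{-d}\sum_{y\in\Gamma\cap\TN}g(\eta_y(t)),\qquad\gamma:=1+\frac{h_n^N}{\max\{u_n,\bar G^N\}}\in[0,n+1].
$$
By \eqref{init-1}, there are balls $U_N$ shrinking to $\rho_0$ such that
$$
-N^{-d}\log\mu_N(\pi_0^N\in U_N)\leq I_0(\rho_0)+o(1).
$$
Let $\QQ_N$ be the law of the process with rates multiplied by $\gamma$, started from $\mu_N$ conditioned on $\pi_0^N\in U_N$.

Since $c$ is nonincreasing in its first variable,
$$
\bar G^N\ell(\gamma)\leq c\big(\max\{u_n,\bar G^N\},h_n^N\big)\leq c(u_n,h_n^N).
$$
The function $\gamma$ is constant in $x$ on each cube, and equals $1$ on a fixed neighborhood of $z=0$ for large $N$. By \eqref{cond-KN} and Jensen's inequality, every trajectory therefore satisfies
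$$
\int_XG^N\ell(\gamma)\,dm_N=\int_0^T\!\!\int_{\Td}\sum_{z\neq0}K_N(z)\,\bar G^N\ell(\gamma)\,dx\,dt\leq(1+o(1))\int_Xc(u,h)\,dm .
$$
Lemma \ref{lem:markov}(iii) now gives, for every $n$,
\begin{equation}\label{entropy-bound}
\limsup_{N\to\infty}N^{-d}H(\QQ_N|\PP_N)\leq I_* .
\end{equation}
By Lemma \ref{lem:markov}(iv) and \eqref{good-proba}, it follows that
\begin{equation}\label{Q-good}
\limsup_{N\to\infty}\QQ_N(\mathcal{G}_N^c)\leq I_*/R .
\end{equation}

\smallskip
\noindent{\bf Step 2:} {\it The limit $N\to\infty$.} Let $F\in C_c(X)$, or $F=\nabla\varphi$ with $\varphi$ smooth. Under $\QQ_N$ the mass is bounded, and the martingale term
\begin{equation}\label{mart}
\int_XF\,dJ^N-\int_XF\,\gamma\,G^N\,dm_N
\end{equation}
has second moment $N^{-d}\,\EE^{\QQ_N}\int F^2\gamma\,G^Ndm_N=O(N^{-d})$. So there are events $\mathcal{H}_N$ with $\QQ_N(\mathcal{H}_N)\to1$, on which $\pi_0^N\in U_N$ and \eqref{mart} tends to $0$ uniformly, for each member of countable dense families of such $F$ and $\varphi$.

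Let $\mathcal{S}_n\subset\mathcal{K}_R$ be the set of limits of sequences of trajectories chosen in $\mathcal{G}_N\cap\mathcal{H}_N$. Take such a sequence, satisfying (i) and (ii) of Proposition \ref{prop:good}, with limit $(\sigma,\tilde J)$. Put $v=\Phi(\sigma)$. Applying (ii) to the indicators of the cubes shows that $\bar G^N\to\Pi_nv$ in $L^1$. Therefore the functions
$$
\sum_{z\neq0}K_N(z)F(\gamma-1)=\frac{u_n}{\max\{u_n,\bar G^N\}}\ \sum_{z\neq0}K_N(z)\,F\,\frac{h_n^N}{u_n},
$$
evaluated at $(t,[x])$, are uniformly bounded and converge in measure to
$$
\frac{1}{\max\{u_n,\Pi_nv\}}\int_{\Td}F\,h_n\,K(z)\,dz .
$$
Since $G^N$ is equi-integrable and converges weakly to $v$, we can pass to the limit in \eqref{mart}. Using \eqref{conservation} and \eqref{Q-limit}, we find that every $(\sigma,\tilde J)\in\mathcal{S}_n$ satisfies $\sigma_0=\rho_0$ and
\begin{equation}\label{level-n}
\tilde J=(v+\tilde h_n)m,\qquad L(\sigma;\varphi)=\PV\int_Xv\,\nabla\varphi\,dm+\int_X\tilde h_n\nabla\varphi\,dm,
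\end{equation}
where $\tilde h_n:=h_n\,v/\max\{u_n,\Pi_nv\}$.

\smallskip
\noindent{\bf Step 3:} {\it The limit $n\to\infty$.} We claim that $\mathcal{S}_n\subset\mathcal{O}$ for large $n$. If not, the compactness of $\mathcal{K}_R$ gives points $(\sigma^n,\tilde J^n)\in\mathcal{S}_n$ converging along a subsequence to some $(\sigma,\tilde J)\in\mathcal{K}_R\setminus\mathcal{O}$. Their masses and energies are at most $B$. By the Cauchy--Schwarz inequality,
$$
\|\sigma^n-\kappa_r*\sigma^n\|_{L^1}\leq b_r^{-1}\int_{|z|>r}|\nabla\sigma^n|\,dm\leq C\,b_r^{-1/2}.
$$
As $\kappa_r*\sigma^n\to\kappa_r*\sigma$ for fixed $r$, we obtain $\sigma^n\to\sigma$ in $L^1$. Put $v^n=\Phi(\sigma^n)$ and $v=\Phi(\sigma)$. Let $\tilde h_n$ be the control associated with $v^n$ in \eqref{level-n}, and define $\tilde h$ by \eqref{feedback}.

We have $v^n\to v$, $\Pi_nv^n\to v$ and $u_n\to u$ in $L^1$. Also $h_n\to h$ in $L^1_{\rm loc}(X,m)$, and $h=0$ where $u=0$. Consequently,
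$$
\Pi_n\tilde h_n=h_n\,\frac{\Pi_nv^n}{\max\{u_n,\Pi_nv^n\}}\to\tilde h\quad\text{in }L^1_{\rm loc}(X,m).
$$
Moreover, for almost every $(t,z)$,
\begin{equation}\label{domination}
\int_{\Td}|\tilde h_n|\,dx\leq\int_{\Td}|h_n|\,dx\leq\int_{\Td}|h|\,dx .
\end{equation}
For $F\in C_c(X)$ we have $\Pi_nF\to F$ uniformly, and these two facts give $\int F\tilde h_n\,dm\to\int F\tilde h\,dm$. The same holds for $F=\nabla\varphi$. Indeed, by \eqref{domination} the region $|z|\leq r$ contributes at most $C\int_{|z|\leq r}|z||h|\,dm$, which is small by Lemma \ref{lem:cost}.

We pass to the limit in \eqref{level-n} and use \eqref{ibp}. Thus $\tilde J=(v+\tilde h)m$, and $(\sigma,\tilde h)$ satisfies \eqref{skeleton} with $\sigma_0=\rho_0$. The path $\sigma$ is admissible because $(\sigma,\tilde J)\in\mathcal{K}_R$. Finally $c(v,\tilde h)\leq c(u,h)$, by homogeneity where $v\leq u$ and by monotonicity where $v>u$. So $(\sigma,\tilde h)$ is a controlled solution, and Theorem \ref{thm:contraction} gives $(\sigma,\tilde J)=(\rho,J)\in\mathcal{O}$. This contradiction proves the claim.

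\smallskip
\noindent{\bf Conclusion.} Fix $n$ with $\mathcal{S}_n\subset\mathcal{O}$. For large $N$, the event $\mathcal{G}_N\cap\mathcal{H}_N$ implies $(\pi^N,J^N)\in\mathcal{O}$. By \eqref{Q-good}, $\liminf\QQ_N(\mathcal{O})\geq1-I_*/R$. Lemma \ref{lem:markov}(iv) and \eqref{entropy-bound} yield
$$
\liminf_{N\to\infty}N^{-d}\log\PP_N(\mathcal{O})\geq-\frac{I_*}{1-I_*/R},
$$
and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Only the compactness of the level sets is left. If $a$ and $\mathcal{O}$ are as in Lemma \ref{lem:local-upper}, then \eqref{lower} shows that $I\geq a$ on $\mathcal{O}$. Hence $I$ is lower semicontinuous. In the same way, \eqref{good-proba} and \eqref{lower} show that $I\geq R$ outside the compact set $\mathcal{K}_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
The contraction principle of large deviation theory gives the good rate function $\inf_JI(\rho,J)$. For admissible $\rho$, it equals $I_0(\rho_0)$ plus
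$$
\inf_h\,\sup_\varphi\Big\{\int_Xc(u,h)\,dm+L(\rho;\varphi)-\int_X\big(h-\tfrac12\nabla u\big)\nabla\varphi\,dm\Big\},
$$
where $h$ ranges over $L^1(|z|\,dm)$. By \eqref{legendre}, $\lambda|z||h|\leq c(u,h)+C_\lambda u|z|^2$ for every $\lambda>0$. The Dunford--Pettis theorem then shows that the convex lower semicontinuous functional $h\mapsto\int c(u,h)\,dm$ has weakly compact level sets. So the minimax theorem allows us to exchange the infimum and the supremum. For fixed $\varphi$, the infimum is attained at $h=u(e^{\nabla\varphi}-1)$, and \eqref{ibp} gives the stated formula.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:chain}}\label{app:chain}

We mollify the density and the flux together and use convexity, as is done for linear jump processes in \cite{Erb14}. Let $f^\eps$ denote the convolution of $f$ in $x$, at fixed $t$ and $z$, with a standard even mollifier. By \eqref{skeleton} and Lemma \ref{lem:cost}, $\rho^\eps$ is absolutely continuous in time and $\partial_t\rho^\eps\in L^1(0,T;L^\infty(\Td))$. For almost every $t$ and all $\psi\in C^1(\Td)$,
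$$
\int_{\Td}\psi\,\partial_t\rho^\eps\,dx=\iint\big(h^\eps-\tfrac12\nabla u^\eps\big)\nabla\psi\,K(z)\,dx\,dz .
$$
The same holds for $\sigma$. The identity of the lemma is thus true when $\rho,\sigma,u,v,h,\tilde h$ are replaced by their mollifications.

Its left-hand side converges as $\eps\downarrow0$, because $E$ is Lipschitz and $\rho_t,\sigma_t\in L^1$ for every $t$. On the right-hand side, the integrand converges $m$-almost everywhere. We have $u^\eps\leq\Lambda\rho^\eps$, so \eqref{tame-2} and Jensen's inequality give
\begin{align*}
\big|\big(h^\eps-\tfrac12\nabla u^\eps\big)\nabla[\partial_1E(\rho^\eps,\sigma^\eps)]\big|
&\leq C\big(c(u^\eps,h^\eps)+|\nabla\sqrt{u^\eps}|^2+|\nabla\sqrt{\rho^\eps}|^2+|\nabla\sqrt{\sigma^\eps}|^2\big)\\
&\leq C\big(c(u,h)+|\nabla\sqrt u|^2+|\nabla\sqrt\rho|^2+|\nabla\sqrt\sigma|^2\big)^\eps .
\end{align*}
The last function converges in $L^1(m)$. The term with $\partial_2E$ is bounded in the same way, with the two solutions exchanged. The generalized dominated convergence theorem completes the proof. \qed

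\section{Proof of Lemma \ref{lem:replacement}}\label{app:replacement}

We follow the entropy method \cite{GPV88,KOV89}. Thanks to the long jumps, the usual one-block and two-block estimates reduce to a computation on five sites.

\smallskip
\noindent{\bf Step 1:} {\it A deterministic inequality.} For a probability $p$ on $\N$, put $q:=p/\nu_1$ and
$$
P_{kl}(p):=q(k+1)q(l)-q(k)q(l+1),\qquad V(p):=\sum_{k,l\geq0}2^{-k-l-2}\min\{1,|P_{kl}(p)|\}.
$$
The function $V$ is continuous and bounded by $1$. If $V(p)=0$, choosing $l$ with $q(l)>0$ shows that $q$ is geometric, that is, $p=\nu_s$ for some $s$. Let $\bar p$ be the mean of $p$. For each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{deterministic}
|p(g)-\Phi(\bar p)|\leq\eps\,(1+p(\Theta))+C_\eps V(p).
\end{equation}
Indeed, the left-hand side is at most $\Lambda\bar p$, so \eqref{deterministic} holds when $p(\Theta)$ exceeds some $B_\eps$. On the compact set $\{p(\Theta)\leq B_\eps\}$, the left-hand side is continuous and vanishes where $V$ does.

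Given $\eta$ and $x\in\TN$, let $p_x:=\sum_z\kappa_r^N(z)\,\delta_{\eta_{x+z}}$, and put $W_r(\eta):=N^{-d}\sum_xV(p_x)$. We apply \eqref{deterministic} to each $p_x$, with $\eps$ small. On the event of the lemma, we get $\int_0^TW_r(\eta(t))\,dt>\delta'$ for some $\delta'>0$ independent of $r$ and $N$. The mass is at most $M:=B+2$ there.

\smallskip
\noindent{\bf Step 2:} {\it Reduction to a static estimate.} Let $A:=(R+1)/\delta'$. By Lemma \ref{lem:markov}(ii) with the potential $AN^dW_r$, the probability to be estimated is at most
$$
\exp\Big(-(R+1)N^d+T\sup_\mu\big\{AN^d\mu(W_r)-D_N(\mu)\big\}\Big).
$$
Since $W_r\leq1$, it is enough to prove that
\begin{equation}\label{static}
\lim_{r\downarrow0}\ \limsup_{N\to\infty}\ \sup\big\{\mu(W_r):D_N(\mu)\leq AN^d\big\}=0,
\end{equation}
where $\mu$ is carried by the configurations of mass at most $M$.

\smallskip
\noindent{\bf Step 3:} {\it Five sites.} Draw independently $\eta$ with law $\mu$, a uniform site $x_0$, and $z_1,\dots,z_4$ with law $\kappa_r^N$. Put $x_i:=x_0+z_i$. As $\kappa_r$ is absolutely continuous, the five sites are distinct with probability tending to $1$ when $N\to\infty$. To prove \eqref{static}, it suffices to consider a sequence of triples $(r,N,\mu)$ along which $r\to0$ and this probability tends to $1$, and to find a subsequence with $\mu(W_r)\to0$.

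Let $\bar\mu$ be the law on $\N^5$ of $(\eta_{x_0},\dots,\eta_{x_4})$, conditioned on the sites being distinct. Each coordinate has mean at most $M$, so $\bar\mu$ converges along a subsequence to a probability $\bar\mu_\infty$. By convexity and homogeneity, $D_{x,y}$ does not increase under marginals and is convex under mixtures. Since $\kappa_r^N(z)\leq\Lambda K_N(z)/b_r$ for $z\neq0$, we get eventually
$$
D_{0,i}(\bar\mu)\leq2N^{-d}\sum_{x}\sum_{z\neq0}\kappa_r^N(z)D_{x,x+z}(\mu)\leq\frac{4\Lambda A}{b_r},\qquad i=1,\dots,4 .
$$
By Fatou's lemma, $D_{0,i}(\bar\mu_\infty)=0$. The density of $\bar\mu_\infty$ with respect to $\nu_1^{\otimes5}$ is thus unchanged when a particle moves between the coordinates $0$ and $i$. It therefore depends only on the sum of the coordinates, and the same is true for the marginal on the last four.

Given $\eta$ and $x_0$, the variables $\eta_{x_1},\dots,\eta_{x_4}$ are independent with law $p_{x_0}$. With $q:=p_{x_0}/\nu_1$, there is consequently a function $f$ such that
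$$
\EE\big[q(k_1)q(k_2)q(k_3)q(k_4)\big]\to f(k_1+k_2+k_3+k_4)\quad\text{for all }k_1,\dots,k_4 .
$$
In the expansion of $P_{kl}^2$, the three monomials have the same sum of indices, and their coefficients add up to zero. Hence $\EE[P_{kl}(p_{x_0})^2]\to0$ for all $k$ and $l$. It follows that $\mu(W_r)=\EE[V(p_{x_0})]\to0$, which proves \eqref{static}. \qed

\end{document}
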